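\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\newtheorem{rems}[thm]{\textbf{Remarks}}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Homogeneous force-free jets]{Existence of homogeneous relativistic force-free jets of degree $-\alpha\in(-4/3,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-similar force-free wind of a rotating disk is a standard model of relativistic jets. It is an axisymmetric $(-\alpha)$-homogeneous solution of stationary force-free electrodynamics in a half space. It has to cross a light surface, on which the equation degenerates, and to satisfy $|B|>|E|$ up to the axis. Except for the explicit solution at $\alpha=1$, such jets have been known through numerical and asymptotic computations (Contopoulos 1995; Narayan, McKinney, and Farmer 2007).

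We prove that they exist \textit{if and only if} $0<\alpha<4/3$. For $0<\alpha\leq 1$, they exist for every subluminal speed of the disk. For $1<\alpha<4/3$, they exist precisely up to a critical speed, which tends to zero as $\alpha\to 4/3$, and the admissible torques form a compact set. We also prove the two acceleration laws predicted for the Lorentz factor and obtain their exact exponents.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns homogeneous solutions to the stationary equations of force-free electrodynamics,
\begin{equation}\label{FFE}
\begin{aligned}
(\nabla\cdot E)E+(\nabla\times B)\times B&=0,\\
\nabla\cdot B=0,\quad \nabla\times E=0,\quad E\cdot B&=0,
\end{aligned}
\end{equation}
in units in which the speed of light is one. A solution is \textit{magnetically dominated} if $|B|>|E|$. This condition says that the drift velocity $E\times B/|B|^{2}$ of the plasma is subluminal, and the time-dependent system needs it to be hyperbolic \cite{Kom}, \cite{GJ}. The Lorentz factor of the drift is
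\[
\gamma=\frac{|B|}{\sqrt{|B|^{2}-|E|^{2}}}.
\]

For $E=0$, the solutions of \eqref{FFE} are the Beltrami fields. Low and Lou \cite{LL} reduced axisymmetric homogeneous Beltrami fields to an ODE by taking the poloidal current to be a power of the flux function. Shvydkoy \cite{Shv} proved that no smooth rotational $(-\alpha)$-homogeneous Beltrami fields exist in $\mathbb{R}^{3}\backslash\{0\}$ for $\alpha\leq 2$. Abe \cite{Abe} solved the ODE by minimax methods and obtained $C^{1}$ fields for $\alpha>2$ and continuous fields for $\alpha<0$.

For $E\neq 0$, the field lines rotate, and the equation degenerates on the \textit{light surface}, where the speed of rotation equals one. The classical solutions that cross it are explicit: the monopole of Michel \cite{Mic} and the paraboloidal field of Blandford \cite{Bla}. Contopoulos \cite{Con} introduced homogeneous solutions of general degree above a rotating disk and computed them numerically. Narayan, McKinney, and Farmer \cite{NMF} studied them by numerical integration, asymptotic analysis, and simulations. To our knowledge, their existence has not been proved for any degree other than that of the paraboloidal field. We determine the degrees for which they exist.

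We use the cylindrical coordinates $(r,\phi,z)$ and the half space without the axis, $\mathbb{H}=\{r>0,\ z\geq 0\}$. The disk is the plane $z=0$. Axisymmetric solutions with $E\cdot e_{\phi}=0$ are written as
\begin{equation}\label{Cleb}
B=\nabla\psi\times\nabla\phi+I(\psi)\nabla\phi,\qquad E=-\Omega(\psi)\nabla\psi,
\end{equation}
with the flux function $\psi$, the poloidal current $I$, and the angular velocity $\Omega$ \cite{GJ}. If $(E,B)$ is $(-\alpha)$-homogeneous and $\psi>0$ is homogeneous of degree
\[
\nu=2-\alpha>0,
\]
then $\Omega$ and $I$ are powers of $\psi$. For $\Omega\neq 0$, we may fix the signs of $\Omega$ and $I$ and multiply $(E,B)$ by a constant so that
\begin{equation}\label{ans}
\psi=\frac{R^{\nu}}{\nu},\quad \Omega=\frac{1}{R},\quad I=-hR^{\nu-1},\qquad R=\frac{r}{\xi(t)},\quad \sinh t=\frac{z}{r},
\end{equation}
for a constant $h\geq 0$ and a positive function $\xi$. The disk is $t=0$ and the axis is $t=\infty$. The function $\xi=r\Omega$ is the speed of rotation, so that the light surface is $\{\xi=1\}$. Since $I=-\nu h\Omega\psi$, the constant $h$ measures the torque on the disk.

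We call \eqref{Cleb}--\eqref{ans} a \textit{jet} with disk speed $M\in(0,1)$ if $\xi\in C^{2}[0,\infty)$, the field $(E,B)$ is a magnetically dominated solution to \eqref{FFE} in $\mathbb{H}$, and
\begin{equation}\label{BC}
\xi(0)=M,\qquad \lim_{t\to\infty}\xi(t)=\infty.
\end{equation}
The function $R$ is constant on each field line. Thus \eqref{BC} means that every field line starts from the disk at a subluminal speed, crosses the light surface, and widens without bound.

\subsection{Statements of the main results}

The first result shows that jets exist exactly for $2/3<\nu<2$, i.e., for $0<\alpha<4/3$.

\begin{thm}\label{T1}
Let $0<M<1$.

\noindent
(i) For $0<\nu\leq 2/3$, there are no jets.

\noindent
(ii) For $\nu\geq 2$, there are no jets.

\noindent
(iii) For $1\leq\nu<2$, there is a jet with disk speed $M$.

\noindent
(iv) For $2/3<\nu<1$, there is a number $M_{*}(\nu)\in(0,1]$ such that a jet with disk speed $M$ exists if and only if $M\leq M_{*}(\nu)$. It satisfies
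\[
M_{*}(\nu)\leq\frac{\sqrt{3\nu-2}}{1-\nu},\qquad M_{*}(\nu)=1\quad\textrm{for}\ \nu\geq\frac{9}{10}.
\]

\noindent
The jets in (iii) and (iv) are real analytic in $\mathbb{H}$, including the light surface, and satisfy $\xi'>0$.
\end{thm}

The acceleration is different on the two sides of $\nu=1$. Below, limits are taken as $z\to\infty$ along a field line, and $f\simeq g$ means that $f/g$ tends to a positive constant.

\begin{thm}\label{T2}
For $1<\nu<2$, the jet in Theorem \ref{T1} (iii) can be chosen so that
\[
1<h<\frac{2}{\nu},\qquad \frac{2}{\nu}-h\leq 4M^{2},
\]
and
\begin{equation}\label{law1}
r\simeq z^{1-\frac{1}{h}},\qquad \frac{\gamma}{r\Omega}\to\sqrt{\nu h-1},\qquad \gamma\simeq z^{1-\frac{1}{h}}.
\end{equation}
\end{thm}

For $2/3<\nu<1$, we denote by $\mathcal{H}(M)$ the set of all $h$ for which a jet with disk speed $M$ exists.

\begin{thm}\label{T3}
Let $2/3<\nu<1$.

\noindent
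(i) Each $h\in\mathcal{H}(M)$ corresponds to exactly one jet. The sets $\mathcal{H}(M)$ are compact and nonincreasing in $M$, and
\[
\bigcup_{0<M<1}\mathcal{H}(M)=\left(\frac{2}{\nu},\frac{1}{1-\nu}\right).
\]
In particular, there is a unique jet of minimum torque whenever $\mathcal{H}(M)\neq\emptyset$, and $\min\mathcal{H}(M)\to 2/\nu$ as $M\to 0$.

\noindent
(ii) If $h$ is a boundary point of $\mathcal{H}(M)$, for example its minimum, then
\begin{equation}\label{law2}
r\simeq z^{1-\frac{1}{h}},\qquad \frac{r\gamma}{z}\to h\sqrt{\frac{1-(1-\nu)h}{h-1}},\qquad \gamma\simeq z^{\frac{1}{h}}.
\end{equation}
Every jet satisfies either \eqref{law2} or the slower law $\gamma\simeq z^{1-\nu}$.
\end{thm}

\begin{rems}
(i) The case $\nu=1$ is known. The jets are the paraboloidal fields $\xi=Me^{t}$ with $h\geq 2$, cf. \cite{Bla}, \cite{NMF} (Proposition \ref{para}).

\noindent
(ii) The work \cite{NMF} singles out the solution of minimum torque and predicts that $\gamma$ grows approximately like $r\Omega\propto z^{(2-\nu)/2}$ for $\nu\geq 1$, and like $z^{\nu/2}$ at large distances for $\nu<1$. These exponents are the limits as $M\to 0$ of those in \eqref{law1} and \eqref{law2}. For $M>0$, the exponents in \eqref{law1} and \eqref{law2} are strictly smaller than the predicted ones.

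\noindent
(iii) For $\nu<1$, the second condition in \eqref{BC} holds for every magnetically dominated solution with $\xi(0)<1$ whose flux function vanishes on the axis (Remark \ref{axis}). Thus Theorem \ref{T1} (i) and (iv) apply to all such solutions. For $\nu>1$, the condition excludes the cylindrical solutions with constant $\xi$.

\noindent
(iv) We do not prove uniqueness for $1<\nu<2$, and we do not compute $M_{*}(\nu)$ for $2/3<\nu<9/10$.
\end{rems}

\subsection{Physical background}

The equations \eqref{FFE} describe a plasma whose inertia is negligible compared with the energy of the field. They underlie the models of pulsars \cite{Mic}, \cite{CKF}, of magnetized disks \cite{Bla}, and of the extraction of energy from black holes \cite{BZ}. In these models, the current is not given in advance. It is constrained by regularity on the light surface, a principle that is the basis of the numerical method of Contopoulos, Kazanas, and Fendt \cite{CKF}.

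The ansatz \eqref{ans} is the force-free limit of the self-similar relativistic winds of Li, Chiueh, and Begelman \cite{LCB}, cf. \cite{VK}. Both acceleration regimes appear in the simulations of gamma-ray burst jets by Tchekhovskoy, McKinney, and Narayan \cite{TMN}. Simulations of turbulent accretion suggest the value $\nu=3/4$ \cite{MN}. It lies in the range of Theorem \ref{T3}, where it gives $8/3<h<4$.

\subsection{Ideas of the proof}

The proofs have two parts:

\noindent
(a) Rigidity: Theorem \ref{T1} (i), (ii), and the upper bound on $M_{*}$.

\noindent
(b) Existence: Theorem \ref{T1} (iii), (iv), and Theorems \ref{T2} and \ref{T3}.

The variable $t$ is the Mercator coordinate on the sphere. In this variable, the equation for $\xi$ depends on $t$ only through $\tanh t$. The main identity is a monotonicity formula for the $0$-homogeneous quantity
\[
F=r^{2}|x|^{2-2\nu}\left(|B|^{2}-|E|^{2}\right).
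\]
For $\nu<1$, positivity of $F$ forces the integrability of $F'$, and this gives $h<1/(1-\nu)$. Regularity on the light surface, combined with $F>0$, gives $h>2/\nu$. The two bounds meet at $\nu=2/3$.

For the existence, we start from the light surface $t=\tau$ and obtain a family of solutions with the two parameters $(\tau,h)$. For $\nu<1$, this family obeys a comparison principle, and an explicit barrier keeps $F$ positive. For $\nu>1$, the required behavior at the axis is unstable. We select both parameters at once by topological shooting in the manner of Wa\.{z}ewski, using the Poincar\'e--Miranda theorem.

\subsection{Organization of the paper}

Section 2 contains the equation on the sphere, the monotonicity formula, and the nonexistence results. Section 3 constructs solutions through the light surface and continues them to the disk. Section 4 continues them to the axis and completes the proofs.

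\section{The rigidity of homogeneous jets}

We first reduce \eqref{FFE} to an ODE and collect its identities. We then treat $\nu=1$, $\nu\geq 2$, and $\nu<1$ in this order.

\subsection{The equation in the Mercator coordinate}

Throughout the paper, we use the constants
\[
c=1-\nu,\qquad k=h-1,\qquad a=1+ch^{2},\qquad k_{0}=\frac{2}{\nu}-1,
\]
and the functions
\[
y=\frac{\xi'}{\xi},\quad T=\tanh t,\quad N=1+2Ty+y^{2},\quad D=h^{2}-N,
\]
\[
W=N+\xi^{2}D=h^{2}+(\xi^{2}-1)D.
\]
We note that $N>0$, $0<1-T<2e^{-2t}$, and
\begin{align}
a-k^{2}&=h(2-\nu h),\label{ak}\\
D&=(k-y)(2T+k+y)+2k(1-T).\label{D}
\end{align}
For $h=2/\nu$, we have $k=k_{0}$ and $a=k_{0}^{2}$.

The following is the equation of \cite{Con}, \cite{NMF} in our variables.

\begin{prop}
The field \eqref{Cleb}--\eqref{ans} solves \eqref{FFE} if and only if
\begin{equation}\label{E1}
(\xi^{2}-1)(y'-cD)=a-y^{2},
\end{equation}
or equivalently,
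\begin{equation}\label{E2}
(\xi^{2}-1)y'=1-y^{2}+cW.
\end{equation}
Moreover,
\begin{equation}\label{gam}
|B|^{2}-|E|^{2}=\frac{R^{2\nu}}{r^{4}}W,\qquad \gamma^{2}=\frac{N+h^{2}\xi^{2}}{W}.
\end{equation}
\end{prop}

\begin{proof}
The last three equations of \eqref{FFE} follow from \eqref{Cleb}. With $L=\Delta-2r^{-1}\partial_{r}$,
\[
(\nabla\cdot E)E+(\nabla\times B)\times B=-\frac{1}{r^{2}}\left(L\psi+I\frac{\mathrm{d}I}{\mathrm{d}\psi}-r^{2}\Omega\nabla\cdot(\Omega\nabla\psi)\right)\nabla\psi.
\]
The functions $t$ and $\log r$ are harmonic, $r|\nabla t|=1$, and $r\partial_{r}t=-T$. Hence $\sigma=\log R$ satisfies
\[
r\partial_{r}\sigma=1+Ty,\qquad r^{2}|\nabla\sigma|^{2}=N,\qquad r^{2}\Delta\sigma=-y'.
\]
Since $\nabla\psi=R^{\nu}\nabla\sigma\neq 0$, the equation holds if and only if the bracket vanishes. Its three terms, divided by $R^{\nu}/r^{2}$, are
\[
-y'+\nu N-2(1+Ty),\qquad -ch^{2}\xi^{2},\qquad \xi^{2}(y'+cN).
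\]
By $\nu N-2(1+Ty)=y^{2}-1-cN$, their sum is $(\xi^{2}-1)y'+y^{2}-1-cW$. This gives \eqref{E2} and \eqref{E1}. Finally, $|B|^{2}=R^{2\nu}r^{-4}(N+h^{2}\xi^{2})$ and $|E|^{2}=R^{2\nu}r^{-4}\xi^{2}N$.
\end{proof}

Thus a jet is a solution of \eqref{E1} and \eqref{BC} with $W>0$. Inside the light surface, $W=(1-\xi^{2})N+h^{2}\xi^{2}$ is automatically positive. On the light surface, $W=h^{2}$ and $y^{2}=a$.

\subsection{The monotonicity formula}

\begin{lem}
For a solution of \eqref{E1}, the functions
\[
F=\xi^{-2\nu}(\cosh t)^{2c}\,W,\qquad J=(1-\xi^{-2})y^{2}
\]
satisfy
\begin{align}
F'&=-2\xi^{-2\nu}(\cosh t)^{2c}\left((y+T)(1+Ty)+\frac{y\xi^{2}}{\cosh^{2}t}\right),\label{mono}\\
J'&=2y\xi^{-2}(1+cW).\label{J}
\end{align}
In particular, $F'<0$ at all points $t\geq 0$ where $y>0$.
\end{lem}

\begin{proof}
We have $N'=2(y+T)y'+2y(1-T^{2})$ and $\xi^{2}D=W-N$. By \eqref{E2},
\[
\frac{1}{2}W'=y(W-N)-(y+T)(1-y^{2}+cW)-y(1-T^{2})(\xi^{2}-1).
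\]
Expanding both sides shows that
\[
yN+(y+T)(1-y^{2})-y(1-T^{2})=(y+T)(1+Ty).
\]
Therefore
\[
\frac{1}{2}W'=(\nu y-cT)W-(y+T)(1+Ty)-y(1-T^{2})\xi^{2},
\]
which is \eqref{mono}. The identity \eqref{J} follows from $J'=2y\xi^{-2}(y^{2}+(\xi^{2}-1)y')$ and \eqref{E2}.
\end{proof}

The next lemma describes solutions near the axis.

\begin{lem}\label{asym}
Let $c\neq 0$. Suppose that $\xi$ solves \eqref{E1} for large $t$, that $\xi\to\infty$, and that $y$ is nonnegative and bounded. Then $y\to k$. If $k>0$, the convergence is exponential and $e^{-kt}\xi$ has a positive finite limit.
\end{lem}

\begin{proof}
By \eqref{D}, the function $\delta=y-k$ satisfies
\[
\delta'+c(2T+k+y)\delta=f,\qquad f=2ck(1-T)+\frac{a-y^{2}}{\xi^{2}-1}\to 0.
\]
Since $k\geq-1$, we have $2T+k+y\geq 1/2$ for $t\geq t_{0}$ with $t_{0}$ large. For $c>0$, we integrate from $t_{0}$. For $c<0$, we integrate from infinity and use the boundedness of $\delta$. In both cases,
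\[
|\delta(t)|\leq Ce^{-|c|t/2}+\int_{t_{0}}^{\infty}e^{-|c||t-s|/2}|f(s)|\dd s.
\]
Hence $\delta\to 0$. If $k>0$, then $\xi$ grows exponentially. Thus $f$ and $\delta=(\log\xi-kt)'$ decay exponentially.
\end{proof}

Regularity on the light surface enters through the sign of $y-k$.

\begin{lem}\label{sign}
Let $k\geq 0$. Suppose that $\xi\in C^{2}[\tau,t_{1}]$ solves \eqref{E1}, that $\xi(\tau)=1$ and $y(\tau)>0$, and that $\xi>1$ on $(\tau,t_{1}]$. Then $\delta=y-k$ satisfies
\begin{equation}\label{del}
\delta'+\beta\delta=2ck(1-T)+\frac{h(2-\nu h)}{\xi^{2}-1},\qquad \beta=c(2T+k+y)+\frac{k+y}{\xi^{2}-1}.
\end{equation}
If the right-hand side of the first equation has a strict sign on $(\tau,t_{1}]$, then $\delta$ has the same strict sign there.
\end{lem}

\begin{proof}
The equation follows from \eqref{ak}, \eqref{D}, and \eqref{E1}. The function $(t-\tau)\beta$ has a positive limit as $t\downarrow\tau$. Hence the integrating factor $\mu(t)=\exp(-\int_{t}^{t_{1}}\beta\dd s)$ vanishes at $\tau$, and so does $\mu\delta$. We integrate $(\mu\delta)'$ from $\tau$.
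\end{proof}

\subsection{The cases $\nu=1$ and $\nu\geq 2$}

\begin{prop}\label{para}
For $\nu=1$, the jets with disk speed $M$ are given by $\xi=Me^{t}$ and $h\geq 2$.
\end{prop}

\begin{proof}
By \eqref{J}, $(1-\xi^{-2})(y^{2}-1)$ is constant. It vanishes on the light surface. Hence $y^{2}=1$ everywhere, and $y=1$ by \eqref{BC}. Conversely, $\xi=Me^{t}$ solves \eqref{E2}. The function $W=2(1+T)+\xi^{2}(h^{2}-2-2T)$ is positive on $[0,\infty)$ if and only if $h\geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (ii)]
Suppose that a jet exists for $c\leq-1$. On the light surface, $a=y^{2}\geq 0$. Hence $h\leq 1$. By \eqref{BC}, there is a point $t_{0}$ at which $\xi>1$ and $y>0$. As long as $y>0$ after $t_{0}$, we have $D\leq-y^{2}$, $W\leq h^{2}$, and $1+cW\geq a\geq 0$. By \eqref{J}, $J$ does not decrease. It follows that $y^{2}\geq J(t_{0})>0$ for all $t\geq t_{0}$. Then $W\leq h^{2}-(\xi^{2}-1)J(t_{0})\to-\infty$, which contradicts $W>0$.
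\end{proof}

\subsection{The case $0<\nu<1$}

\begin{thm}\label{rig}
Let $0<\nu<1$. Every jet satisfies $y>1$ on $[0,\infty)$ and
\begin{equation}\label{win}
\frac{2}{\nu}<h<\frac{1}{1-\nu}.
\end{equation}
Consequently, $\nu>2/3$. Moreover, $M<\sqrt{3\nu-2}/(1-\nu)$.
\end{thm}

\begin{proof}
Let $\tau>0$ be the first point at which $\xi=1$. Since $h^{2}=W(\tau)>0$, we have $y(\tau)=\sqrt{a}>1$. At a point where $y=1$, the equation \eqref{E2} reads $(\xi^{2}-1)y'=cW>0$. Hence $y$ cannot reach the value one, either forward or backward from $\tau$. Thus $y>1$ on $[0,\infty)$ and
\begin{equation}\label{tauM}
M\leq e^{-\tau},\qquad \xi(t)\geq e^{t-\tau}\quad\textrm{for}\ t\geq\tau.
\end{equation}
The condition $W>0$ gives
\begin{equation}\label{Dlow}
-D<\frac{h^{2}}{\xi^{2}-1}=O(e^{-2t})\quad\textrm{as}\ t\to\infty.
\end{equation}
In particular, $y$ is bounded. By Lemma \ref{asym}, $k\geq 1$, $y\to k$ exponentially, and $\xi\simeq e^{kt}$.

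We show the upper bound in \eqref{win}. Since $F>0$, the formula \eqref{mono} yields
\begin{equation}\label{int}
2\int_{\tau}^{\infty}y\,\xi^{2c}(\cosh t)^{-2\nu}\dd t\leq F(\tau)=h^{2}(\cosh\tau)^{2c}.
\end{equation}
The integrand is comparable to $e^{2(ch-1)t}$. Hence $ch<1$.

We show the lower bound. Suppose that $\nu h\leq 2$. Then the right-hand side of \eqref{del} is positive, and $\delta>0$ for $t>\tau$. Since $\beta-2ch$ is integrable at infinity, $\delta'\geq-\beta\delta$ implies that $\delta\geq Ce^{-2cht}$ for large $t$ and some $C>0$. By \eqref{D},
\[
-D\geq 2Ce^{-2cht}-4ke^{-2t}.
\]
This contradicts \eqref{Dlow} because $ch<1$. Thus \eqref{win} holds, and $2(1-\nu)<\nu$.

It remains to estimate $M$. By \eqref{ak} and \eqref{win}, $k_{0}<\sqrt{a}<k$. If $t>\tau$ and $y\leq\sqrt{a}$, then $D>0$ by \eqref{D} and $y'>0$ by \eqref{E1}. Hence $y\geq\sqrt{a}>k_{0}$ for $t\geq\tau$. We insert $\xi\geq e^{k_{0}(t-\tau)}$ and $\cosh t\leq e^{t-\tau}\cosh\tau$ into \eqref{int}. Since $\nu-ck_{0}=(3\nu-2)/\nu$,
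\[
h^{2}\cosh^{2}\tau\geq\frac{k_{0}}{\nu-ck_{0}}=\frac{2-\nu}{3\nu-2}>\frac{1}{3\nu-2}.
\]
The estimate follows from $h<1/c$ and $\cosh\tau\leq e^{\tau}\leq 1/M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (i)]
This is contained in Theorem \ref{rig}.
\end{proof}

\begin{rem}\label{axis}
For $0<\nu<1$, the condition $\xi\to\infty$ was used only to find the point $\tau$. Suppose that a solution satisfies $\xi<1$ on $[0,\infty)$. Then $y<1$ at some point. By \eqref{E2}, $y'<y^{2}-1$ wherever $|y|\leq 1$. By comparison, $y\leq-\tanh(t-t_{0})$ for some $t_{0}$ and all large $t$. Hence $e^{t}\xi$ is bounded, and $R=z/(\xi\sinh t)$ does not tend to zero on the axis. Thus every magnetically dominated solution with $\xi(0)<1$ whose flux function vanishes on the axis is a jet.
\end{rem}

\section{The existence of solutions through the light surface}

We construct a solution for each position $t=\tau>0$ of the light surface. We consider the two ranges

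\noindent
(A) $2/3<\nu<1$ and $h\geq 2/\nu$, in which $1<k_{0}\leq\sqrt{a}\leq k$,

\noindent
(B) $1<\nu<2$ and $1\leq h\leq 2/\nu$, in which $0\leq k\leq k_{0}\leq\sqrt{a}<1$ and $k_{0}>0$.

\noindent
The exponent $\nu$ is fixed.

\subsection{Local solutions}

\begin{lem}\label{loc}
Let $a>0$ and $\tau>0$. Near $t=\tau$, there is a unique $C^{2}$ solution $\xi_{\tau,h}$ of \eqref{E1} with $\xi(\tau)=1$ and $y(\tau)>0$. It is real analytic, and $(\xi,y)$ depends continuously on $(\tau,h)$.
\end{lem}

\begin{proof}
Such a solution satisfies $y(\tau)=\sqrt{a}$. We may use $\eta=\log\xi$ as the independent variable. Then \eqref{E1} becomes
\begin{equation}\label{eta}
\frac{\mathrm{d}}{\mathrm{d}\eta}\left((1-e^{-2\eta})(y^{2}-a)\right)=2c(1-e^{-2\eta})D,\qquad \frac{\mathrm{d}t}{\mathrm{d}\eta}=\frac{1}{y}.
\end{equation}
For $Y=y^{2}$, this is the system
\begin{equation}\label{fix}
Y(\eta)=a+2c\int_{0}^{\eta}\frac{1-e^{-2s}}{1-e^{-2\eta}}D(s)\dd s,\qquad t(\eta)=\tau+\int_{0}^{\eta}\frac{\mathrm{d}s}{\sqrt{Y(s)}},
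\end{equation}
where $D=h^{2}-1-2\sqrt{Y}\tanh t-Y$. For small complex $\eta$ and $s$ on the segment $[0,\eta]$, the kernel has modulus at most two. The functions $D$ and $Y^{-1/2}$ are holomorphic, bounded, and Lipschitz for $|Y-a|\leq a/2$ and $|t-\tau|\leq 1$.

Hence, for small $\varepsilon$, the right-hand side of \eqref{fix} is a contraction in the supremum norm on pairs $(Y,t)$ with these bounds. This holds both for real continuous pairs on $[-\varepsilon,\varepsilon]$ and for holomorphic pairs on $\{|\eta|<\varepsilon\}$. The first gives uniqueness and the second gives analyticity. The contraction is locally uniform in $(\tau,h)$, which gives continuity. We invert $t(\eta)$ to obtain $\xi$.
\end{proof}

Off the light surface, \eqref{E1} is a regular analytic ODE. Therefore uniqueness, analyticity, and continuous dependence extend to every compact interval of existence on which $\xi=1$ only at $\tau$.

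\subsection{Continuation to the disk}

\begin{prop}\label{back}
In the ranges (A) and (B), the solution $\xi_{\tau,h}$ exists on $[0,\tau]$, and $y>0$ and $W>0$ there. The disk speed $m(\tau,h)=\xi_{\tau,h}(0)$ is continuous and satisfies
\begin{align}
e^{-\sqrt{a}\tau}\leq m(\tau,h)\leq e^{-\tau}&\quad\textrm{in (A)},\label{mA}\\
e^{-\tau}\leq m(\tau,h)\leq e^{-k_{0}\tau}&\quad\textrm{in (B)}.\label{mB}
\end{align}
\end{prop}

\begin{proof}
We continue the solution backward while $t\geq 0$ and $y>0$. For $t<\tau$, we then have $\xi<1$ and $W>0$. It suffices to show that $1\leq y\leq\sqrt{a}$ in (A) and $k_{0}\leq y\leq 1$ in (B).

At a point where $y=1$, we have $y'=-cW/(1-\xi^{2})$. This is negative in (A) and positive in (B). Hence $y>1$ in (A) and $y<1$ in (B).

In (A), $D>0$ whenever $0<y\leq k$, and in particular at $\tau$. As long as $D>0$, the first equation of \eqref{fix} gives $y\leq\sqrt{a}\leq k$ for $\eta\leq 0$. Thus $D$ never vanishes and $y\leq\sqrt{a}$.

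In (B), suppose that $0<y<k_{0}$ at some point. Then $y^{2}<a$, and
\[
y'=cD-\frac{a-y^{2}}{1-\xi^{2}}\leq cD-a+y^{2}=-cN-1+y^{2}.
\]
Since $N\leq(1+y)^{2}$, the right-hand side is at most $\nu(1+y)(y-k_{0})<0$. As $y(\tau)\geq k_{0}$, the solution cannot enter this region backward from $\tau$.
\end{proof}

\subsection{A comparison principle for $\nu<1$}

\begin{prop}\label{comp}
In the range (A), the solution $\xi_{\tau,h}$ exists on $[0,\infty)$, and $\sqrt{a}\leq y<h$ for $t\geq\tau$. Let $(t_{j}(\eta),y_{j}(\eta))$, $j=1,2$, be the solutions with the same $h$ and with $\tau_{1}<\tau_{2}$, regarded as functions of $\eta=\log\xi$. Then
\[
m(\tau_{2},h)<m(\tau_{1},h),\qquad y_{2}(\eta)<y_{1}(\eta)\quad\textrm{for}\ \eta>0.
\]
\end{prop}

\begin{proof}
For $t>\tau$, the equation \eqref{E1} gives $y'>0$ if $0<y\leq\sqrt{a}$ and $y'<0$ if $y\geq h$. This proves the first assertion.

We set $G=(1-e^{-2\eta})(y_{2}^{2}-y_{1}^{2})$ and $T_{j}=\tanh t_{j}$. By \eqref{eta},
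\[
\frac{\mathrm{d}G}{\mathrm{d}\eta}+2c\left(1+\frac{2T_{2}}{y_{1}+y_{2}}\right)G=-4c(1-e^{-2\eta})y_{1}(T_{2}-T_{1}),\qquad G(0)=0.
\]
Consider the largest interval containing $\eta=0$ on which $t_{2}>t_{1}\geq 0$. There the right-hand side has the sign of $-\eta$, and hence $G<0$ for $\eta\neq 0$. This means that $y_{2}<y_{1}$ for $\eta>0$ and $y_{2}>y_{1}$ for $\eta<0$. By $\mathrm{d}t_{j}/\mathrm{d}\eta=1/y_{j}$, the difference $t_{2}-t_{1}$ increases with $|\eta|$. Thus the interval is all of $[\log m(\tau_{1},h),\infty)$. At its left endpoint, $t_{2}>t_{1}=0$, which gives $m(\tau_{2},h)<m(\tau_{1},h)$.
\end{proof}

By \eqref{mA} and Proposition \ref{comp}, the equation $m(\tau,h)=M$ has a unique solution $\tau=\tau(M,h)$ for each $M\in(0,1)$ and $h\geq 2/\nu$. This solution is continuous in $(M,h)$ and decreasing in $M$.

\section{The existence of homogeneous jets}

We now choose the parameters so that $W$ stays positive up to the axis. The Lorentz factor is governed by the limit of $F$.

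\subsection{The Lorentz factor}

\begin{lem}\label{Lor}
Let $c\neq 0$, $h>1$, $\nu h>1$, and $ch<1$. Suppose that $\xi$ solves \eqref{E1} on $[0,\infty)$, that $\xi\to\infty$, and that $y$ is positive and bounded. Then $\ell=\lim_{t\to\infty}F$ is finite, and $W>0$ on $[0,\infty)$ if and only if $\ell\geq 0$. Moreover:

\noindent
(i) If $\ell=0$ and $h<2$, then $W\to h^{2}/(\nu h-1)$ and \eqref{law1} holds.

\noindent
(ii) If $\ell=0$ and $h>2$, then \eqref{law2} holds.

\noindent
(iii) If $\ell>0$, then $\gamma\simeq z^{c}$.

\noindent
(iv) If $c<0$, then $\ell=0$. If $c>0$, then for some constant $C>0$ depending on the solution,
\begin{equation}\label{ell}
\ell=C\lim_{t\to\infty}(k-y)\,\xi^{2ch/k}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{asym}, $y\to k$ and $\xi\simeq e^{kt}$. Along a field line, $r=R\xi\simeq e^{kt}$ and $z=r\sinh t\simeq e^{ht}$. Hence $r\simeq z^{1-1/h}$. The terms in \eqref{mono} satisfy
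\[
\xi^{-2\nu}(\cosh t)^{2c}\simeq e^{-2(\nu h-1)t},\qquad (y+T)(1+Ty)\to h^{2},\qquad \frac{y\xi^{2}}{\cosh^{2}t}\simeq e^{2(h-2)t}.
\]
Since $(\nu h-1)-(h-2)=1-ch>0$, $F'$ is integrable. As $F$ is strictly decreasing, it is positive if and only if $\ell\geq 0$.

For $\ell=0$, we integrate \eqref{mono} from $t$ to infinity and obtain
\[
W\to\frac{h^{2}}{\nu h-1}\quad\textrm{for}\ h<2,\qquad \frac{\cosh^{2}t}{\xi^{2}}W\to\frac{k}{1-ch}\quad\textrm{for}\ h>2.
\]
The assertions (i) and (ii) follow from \eqref{gam}, $\xi=r\Omega$, and $(r/z)\cosh t\to 1$. For $\ell>0$, \eqref{gam} gives $\gamma^{2}\simeq(\xi\cosh t)^{2c}\simeq z^{2c}$, which is (iii).

To prove (iv), we write
\[
F=\xi^{-2\nu}(\cosh t)^{2c}N+(\xi\cosh t)^{2c}D.
\]
The first term tends to zero. So does the second if $c<0$. If $c>0$, we use \eqref{D} together with $(\xi\cosh t)^{2c}\simeq e^{2cht}\simeq\xi^{2ch/k}$ and $e^{2cht}(1-T)\to 0$.
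\end{proof}

\subsection{The case $2/3<\nu<1$}

The following barrier keeps the field magnetically dominated.

\begin{lem}\label{bar}
Let $2/3<\nu<1$, $2/\nu<h<1/c$, and $\kappa=2ck/(1-ch)$. Suppose that $\xi_{\tau,h}$ satisfies
\begin{equation}\label{trap}
\max\{y(t_{1}),\sqrt{a}\}<k-\kappa e^{-2t_{1}}
\end{equation}
for some $t_{1}\geq\tau$. Then $W>0$ on $[t_{1},\infty)$.
\end{lem}

\begin{proof}
Suppose that $y=k-\kappa e^{-2t}$ for the first time at some $t>t_{1}$. Then $y'\geq 2\kappa e^{-2t}$ and $y>\sqrt{a}$ at this point. On the other hand, \eqref{E1} and \eqref{D} give
\[
y'<cD\leq c(2h\kappa+4k)e^{-2t}=2\kappa e^{-2t}.
\]
This is a contradiction. Hence $y<k$, $D>0$, and $W\geq h^{2}$ on $[t_{1},\infty)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} (iv) and \ref{T3}]
By Theorem \ref{rig} and Lemma \ref{loc}, a jet with parameters $(M,h)$ satisfies \eqref{win} and equals $\xi_{\tau(M,h),h}$. It is therefore unique, analytic, and increasing. Let $\mathcal{J}$ be the set of all $(M,h)\in(0,1)\times[2/\nu,\infty)$ for which $\xi_{\tau(M,h),h}$ is a jet. By Propositions \ref{back} and \ref{comp}, the only condition is that $W>0$ on $[\tau,\infty)$. We show four properties of $\mathcal{J}$.

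\smallskip\noindent
(I) \textit{The set $\mathcal{J}$ is closed in $(0,1)\times[2/\nu,\infty)$.} A limit of jets satisfies $F\geq 0$ by continuous dependence. Since $F$ is strictly decreasing, $F>0$.

\smallskip\noindent
(II) \textit{If $(M_{1},h)\in\mathcal{J}$ and $0<M_{2}<M_{1}$, then $(M_{2},h)\in\mathcal{J}$.} By \eqref{win}, Lemma \ref{Lor} applies to both solutions, and $\ell_{1}\geq 0$. By Proposition \ref{comp}, $y_{2}<y_{1}$ at equal values of $\xi>1$. The formula \eqref{ell} gives $\ell_{2}\geq 0$.

\smallskip\noindent
(III) \textit{If $h$ satisfies \eqref{win} and}
\begin{equation}\label{suff}
\kappa M^{2/\sqrt{a}}<k-\sqrt{a},
\end{equation}
\textit{then $(M,h)\in\mathcal{J}$.} By \eqref{mA}, $e^{-2\tau}\leq M^{2/\sqrt{a}}$. Hence \eqref{trap} holds with $t_{1}=\tau$.

\smallskip\noindent
(IV) \textit{A point of $\mathcal{J}$ with $\ell>0$ is an interior point.} By \eqref{ell}, $k-y\simeq e^{-2cht}$. Since $ch<1$ and $\sqrt{a}<k$, the inequality \eqref{trap} holds for some large $t_{1}$. Both \eqref{trap} and the positivity of $W$ on $[0,t_{1}]$ persist for nearby parameters. We then apply Lemma \ref{bar}.

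\smallskip
By (I) and \eqref{win}, $\mathcal{H}(M)$ is a compact subset of $(2/\nu,1/c)$. By (II), it is nonincreasing in $M$. The right-hand side of \eqref{suff} is positive by \eqref{ak}. Hence every $h\in(2/\nu,1/c)$ belongs to $\mathcal{H}(M)$ for small $M$. This proves Theorem \ref{T3} (i). By (IV), $\ell=0$ at the boundary points of $\mathcal{H}(M)$. Since $h>2$, Theorem \ref{T3} (ii) follows from Lemma \ref{Lor} (ii) and (iii).

We set $M_{*}=\sup\{M\in(0,1)\ |\ \mathcal{H}(M)\neq\emptyset\}>0$. Jets exist for $M<M_{*}$ by (II). If $M_{*}<1$, they exist for $M=M_{*}$ by (I) and the boundedness of $h$. The upper bound on $M_{*}$ is in Theorem \ref{rig}. For $c\leq 1/10$, the value $h=3$ satisfies \eqref{win} and
\[
\kappa=\frac{4c}{1-3c}\leq\frac{4}{7}<2-\sqrt{\frac{19}{10}}\leq k-\sqrt{a}.
\]
Thus \eqref{suff} holds for all $M<1$, and $M_{*}=1$.
\end{proof}

\subsection{The case $1<\nu<2$}

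We fix $M\in(0,1)$ and consider the rectangle of parameters
\[
Q=\left[\tau_{0},\frac{\tau_{0}}{k_{0}}\right]\times\left[1,\frac{2}{\nu}\right],\qquad \tau_{0}=\log\frac{1}{M}.
\]
For $(\tau,h)\in Q$, let $[\tau,t_{*})$ be the largest interval on which $\xi_{\tau,h}$ exists and satisfies $y>0$ and $W>0$. On this interval, $y<1$ because $y(\tau)<1$ and \eqref{E2} gives $y'<0$ at $y=1$. Hence, if $t_{*}$ is finite, the solution extends beyond $t_{*}$, and $y$ or $W$ vanishes there. We set
\[
Q_{y}=\{t_{*}<\infty,\ y(t_{*})=0\},\qquad Q_{W}=\{t_{*}<\infty,\ W(t_{*})=0\}.
\]

\begin{lem}\label{exit}
The sets $Q_{y}$ and $Q_{W}$ are disjoint and open in $Q$. The set $Q_{y}$ does not meet the side $h=1$, and $Q_{W}$ does not meet the side $h=2/\nu$.
\end{lem}

\begin{proof}
If $y=0$, then $W=1+\xi^{2}(h^{2}-1)\geq 1$. Hence the sets are disjoint.

On $Q_{W}$, $F'(t_{*})<0$ by \eqref{mono}. On $Q_{y}$, we claim that $y'(t_{*})<0$. Otherwise $y'(t_{*})=0$. For $y=0$, the equation \eqref{E2} does not involve $t$, so that the constant $\xi(t_{*})>1$ is a solution with the same Cauchy data. By uniqueness, $y$ vanishes before $t_{*}$, a contradiction. Thus both exits are transversal, and the sets are open by continuous dependence.

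For $h=1$ and $y=0$, \eqref{E2} gives $(\xi^{2}-1)y'=1+c>0$. Hence this side does not meet $Q_{y}$. For $h=2/\nu$, the right-hand side of \eqref{del} is negative. By Lemma \ref{sign}, $y<k$ for $\tau<t\leq t_{*}$. Thus $D>0$ and $W\geq h^{2}$, and this side does not meet $Q_{W}$.
\end{proof}

We use the Poincar\'e--Miranda theorem \cite{Mir}: two continuous functions on a closed rectangle have a common zero if the first is nonnegative on the left side and nonpositive on the right side, and the second is nonnegative on the lower side and nonpositive on the upper side.

\begin{proof}[Proof of Theorems \ref{T1} (iii) and \ref{T2}]
The case $\nu=1$ is Proposition \ref{para}. For $1<\nu<2$ and $p=(\tau,h)\in Q$, we set
\[
f_{1}(p)=m(\tau,h)-M,\qquad f_{2}(p)=\mathrm{dist}(p,Q\backslash Q_{W})-\mathrm{dist}(p,Q\backslash Q_{y}).
\]
These functions have the required signs by \eqref{mB} and Lemma \ref{exit}. Let $p$ be a common zero. Since $f_{2}>0$ on $Q_{W}$ and $f_{2}<0$ on $Q_{y}$, we have $t_{*}=\infty$. Thus $\xi=\xi_{\tau,h}$ is an analytic solution on $[0,\infty)$ with
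\[
\xi(0)=M,\qquad 0<y<1,\qquad W>0.
\]
Since $N\geq 1$,
\begin{equation}\label{Wup}
W\leq 1+\xi^{2}(h^{2}-1)\quad\textrm{for}\ t\geq\tau.
\end{equation}

We show that $\xi\to\infty$. Suppose that $\xi$ increases to a finite limit $\xi_{\infty}>1$. Then $y$ is integrable and $y'$ is bounded for large $t$, so that $y\to 0$. Hence $W\to W_{\infty}=1+\xi_{\infty}^{2}(h^{2}-1)$. By \eqref{E2}, $y'$ has a limit, which must be zero. Thus $1+cW_{\infty}=0$. By \eqref{Wup}, $W\leq W_{\infty}$ and $1+cW\geq 0$ for $t\geq\tau$. Then \eqref{J} shows that $J$ is positive and nondecreasing on $(\tau,\infty)$. This contradicts $y\to 0$. Hence $\xi$ is a jet, and Theorem \ref{T1} (iii) is proved.

We show that $1<h<2/\nu$. By Lemma \ref{asym}, $y\to k$. If $h=1$, then $W\leq 1$ by \eqref{Wup}. Hence $J$ increases on $(\tau,\infty)$, which contradicts $y\to 0$. If $h=2/\nu$, then $a=k^{2}$ and $y<k$ for $t>\tau$ by Lemma \ref{sign}. By \eqref{D}, $D\geq k^{2}-y^{2}$, and therefore
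\[
y'\leq(k^{2}-y^{2})\left(c+\frac{1}{\xi^{2}-1}\right)<0
\]
for large $t$. This contradicts $y\to k$.

Lemma \ref{Lor} (i) and (iv) now give \eqref{law1} and
\begin{equation}\label{Wlim}
\lim_{t\to\infty}W=\frac{h^{2}}{\nu h-1}>h^{2}.
\end{equation}

It remains to estimate $2/\nu-h$. Suppose that $\sqrt{a}>k+2e^{-2\tau}$. We claim that $y>k+2e^{-2t}$ for all $t\geq\tau$. At a first point of equality, we would have $y'\leq-4e^{-2t}$ and $k<y<\sqrt{a}$. However, \eqref{E1}, \eqref{D}, and $|c|k<1$ give
\[
y'>cD>2ck(1-T)>-4e^{-2t}.
\]
This proves the claim. It implies that $D<4ke^{-2t}$. Since $\xi\simeq e^{kt}$ and $k<1$, we obtain $\limsup_{t\to\infty}W\leq h^{2}$, which contradicts \eqref{Wlim}. Hence $\sqrt{a}-k\leq 2e^{-2\tau}\leq 2M^{2}$ by \eqref{mB}. By \eqref{ak},
\[
\frac{2}{\nu}-h=\frac{(\sqrt{a}-k)(\sqrt{a}+k)}{\nu h}\leq 4M^{2}.
\]
This completes the proof.
\end{proof}

\end{document}
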